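\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fg}{\mathfrak{g}}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}

\begin{document}

\title[Rigid singularities and mirror self--duality]
{Rigid Singularities, Invertible Polynomials and Mirror Self--Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kaufmann proved that the simple singularities and the Pham singularities with coprime exponents are mirror self--dual when orbifolded by the grading operator. We find all quasi--homogeneous isolated singularities with this property, in any number of variables. They are exactly the invertible polynomials which equal their own transpose and whose diagonal symmetries are generated by the grading operator. More generally we prove a converse to the Berglund--H\"ubsch construction: an orbifold by the grading operator is the mirror of some singularity only if it is an invertible polynomial with its maximal diagonal group. The main step is to show that a singularity without invariant marginal deformations is equivalent to an invertible polynomial. We also disprove Kaufmann's conjecture that a trivial $(c,c)$ ring suffices for the orbifold to be a mirror.
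\end{abstract}
\maketitle

\section*{Introduction}

A quasi--homogeneous singularity $f$ with a finite group of symmetries $G$ gives rise to a $G$--Frobenius algebra $GM_f$ and to a dual of this algebra \cite{Ka1,Ka2}. Their invariants are called the $(c,c)$ ring and the $(a,c)$ ring of the orbifold. Let $\Gamma$ be the group generated by the exponential grading operator. The main theorem of Kaufmann \cite[Theorem 4.1]{Ka2} concerns the singularities $A,D,E$ and the Pham singularities with coprime exponents. For these and $G=\Gamma$, the $(c,c)$ ring is trivial and the $(a,c)$ ring is the Milnor ring $M_f$ with its anti--diagonal grading. He conjectured that the triviality of the first ring always forces the second to be the mirror \cite[Conjecture 4.1]{Ka2}.

Many more mirror pairs are now known. The $(a,c)$ ring is the state space of the theory of Fan, Jarvis and Ruan \cite{FJR}. Suppose that $f$ is \emph{invertible}, that is, it has as many monomials as variables. Then the construction of Berglund, H\"ubsch and Henningson \cite{BHu,BHe} identifies this space with an orbifold Milnor ring of the transposed polynomial, by work of Kreuzer, Krawitz and Borisov \cite{Kre,Kra,Bo}. For the maximal diagonal group the identification respects the products and extends to all genera \cite{Kra,HLSW,HPSV}. For results on smaller groups see \cite{FJJS,Ba}.

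All of these theorems assume invertibility, and they leave open which other singularities have a mirror. In three variables, the dual weight systems were classified by K.~Saito \cite{Sa2}, and Takahashi \cite{Ta} showed that Saito's duality agrees with the duality of orbifold Poincar\'e polynomials. Cordner \cite{Co} gave non--invertible polynomials for which the expected mirror isomorphisms do not exist.

In this paper we determine the exact range of Kaufmann's self--duality, with no assumption on the shape of $f$ or on the number of variables. A singularity is self--dual if and only if it is equivalent to an invertible polynomial which is its own transpose and whose diagonal symmetry group is $\Gamma$ (Theorem \ref{selfdual}). This is an explicit condition on the exponents. It is already forced by an isomorphism of bi--graded vector spaces, without any product and without assuming that the $(c,c)$ ring is trivial. The same holds for pairs of mutually dual singularities (Theorem \ref{pairs}), which extends the classification of Saito and Takahashi to all dimensions.

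Both statements follow from a converse to the Berglund--H\"ubsch construction (Theorem \ref{converse}). The orbifold of $f$ by $\Gamma$ is the mirror of some singularity if and only if $f$ is equivalent to an invertible polynomial with diagonal symmetry group $\Gamma$. For larger abelian groups $G$ we prove the same under one further hypothesis, namely that the character group of $G$ acts by symmetries of the mirror. Finally we give a singularity whose $(c,c)$ ring is trivial, but whose $(a,c)$ ring is not the Milnor ring of any singularity (Proposition \ref{counter}). So the conjecture fails even in its most generous reading.

The starting point is a rigidity theorem which holds for every abelian $G$. If $M_f$ has no $G$--invariant element of degree one, then an equivariant change of coordinates makes $f$ invertible (Theorem \ref{rigid}). To prove it we exhibit a polynomial with as many monomials as variables whose stabilizer is finite. After this step the known isomorphism of state spaces applies, and we analyze the elements of degree less than $\frac12$, which would have to generate a Milnor ring.

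We work throughout with the invariants. Thus we do not extend the clause of \cite[Theorem 4.1]{Ka2} about the uniqueness of the product on the whole dual.

Section 1 recalls the two rings and the notion of a mirror. Section 2 proves the rigidity theorem. Section 3 studies invertible polynomials whose $(c,c)$ ring is trivial. Section 4 states and proves the mirror theorems and contains the counterexample. Section 5 discusses the hypotheses.

\section{The orbifold of a singularity and its dual}

\subsection{Singularities}\label{sing}
By a \emph{singularity} we mean a polynomial $f(x_1,\dots,x_m)$, $m\geq1$, with an isolated critical point at $0$, which is quasi--homogeneous of degree $1$ for weights $0<q_i<\frac12$. Up to adding squares, every quasi--homogeneous isolated singularity other than $A_1$ has this form \cite{Sa1}.

We use the following standard facts \cite{AGV}. The partial derivatives of $f$ have degrees in the interval $(\frac12,1)$. Hence the Milnor ring $M_f$ agrees with the polynomial ring in degrees below $\frac12$, and its Poincar\'e polynomial determines the weights. Conversely the weights determine the Poincar\'e polynomial. The top degree of $M_f$ is $\sum(1-2q_i)$, the degree of the Hessian. For each $i$ some partial derivative is non--zero on the $x_i$--axis, so it contains a monomial $x_i^a$ with $a\geq2$.

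We write $J=\mathrm{diag}(e^{2\pi iq_1},\dots,e^{2\pi iq_m})$ and $\Gamma=\langle J\rangle$. The space $M_f^{(a,c)}$ is $M_f$ with an element of degree $\alpha$ placed in bi--degree $(-\alpha,\alpha)$.

\subsection{The invariants}
Let $G$ be a finite group of diagonal symmetries of $f$ which contains $J$. Every finite abelian group of linear symmetries containing $J$ is diagonal in suitable coordinates. The construction of \cite[\S3]{Ka2} also depends on a discrete torsion and on a sign $\sigma\in\Hom(G,\Z/2\Z)$. We take the discrete torsion to be trivial, which is automatic for cyclic $G$. The $G$--Euler condition of \cite{Ka2} then says that $\sigma=0$ or $\sigma(J)=1$, and we assume this. For $G=\Gamma$ it is no restriction.

The sign can be absorbed into a square. Put
$$
F=f\quad\text{if }\sigma=0,\qquad F=f+w^2\quad\text{if }\sigma(J)=1,
$$
where $w$ has weight $\frac12$ and $g\in G$ acts on $w$ by $(-1)^{\sigma(g)}$. When dealing with $F$ we call its variables $x_1,\dots,x_n$, and we take determinants and fixed spaces in $\C^n$. At most one of these variables has weight $\frac12$.

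For $g\in G$ let $F_g$ be the restriction of $F$ to $\Fix(g)$ and let $n_g=\dim\Fix(g)$. Let $\Omega_{F_g}$ be the space of top forms on $\Fix(g)$ modulo the multiples of $dF_g$. It is $\C$ if $n_g=0$. In terms of forms, the invariants of $GM_f$ and of its dual are
\begin{equation}
\cC=\bigoplus_{g\in G}\{\omega\in\Omega_{F_g}:h^*\omega=\det(h)\,\omega\ \text{ for all }h\in G\},
\qquad
\cA=\bigoplus_{g\in G}\Omega_{F_g}^{G}.
\end{equation}
The summand of $\cC$ for $g=1$ is $M_f^G$. The condition that the invariants of $GM_f$ are $A_1$ reads $\cC=\C$.

\subsection{The gradings}
If $g=\mathrm{diag}(e^{2\pi i\theta_i})$ with $0\leq\theta_i<1$, put $\age(g)=\sum\theta_i$. Let $|\omega|$ be the degree of a homogeneous form, where $dx_i$ has degree $q_i$. An element $\omega\in\Omega_{F_g}^G$ has bi--degree $(-\alpha',\alpha)$ in $\cA$, with
\begin{equation}\label{bideg}
\alpha=|\omega|+\age(g)-\sum q_i,\qquad
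\alpha'=n_g-|\omega|+\age(g)-\sum q_i .
\end{equation}
We call $\frac12(\alpha+\alpha')$ its \emph{degree} and $gJ^{-1}$ its \emph{group degree}. The pair of the two, an element of $G\times\Q$, is its \emph{multidegree}. Our group degree is the inverse of that in \cite{Ka2}, which makes no difference.

Two polynomials are \emph{equivalent} if one is carried to the other by a polynomial automorphism which preserves the weights and commutes with $G$. The spaces $\cC$ and $\cA$ with their gradings depend only on the equivalence class of $F$.

\subsection{Models for a mirror}

\begin{df}\label{model}
The triple $(f,G,\sigma)$ is a \emph{model for the mirror} of a singularity $f'$ if $\cC=\C$ and there is a bi--graded isomorphism $\cA\simeq M_{f'}^{(a,c)}$ under which the product of $M_{f'}$ respects the group degree.
\end{df}

This is the part of the definition in \cite[\S3]{Ka2} which concerns the invariants. In a model we can choose generators $z_j$ of $M_{f'}$ which are homogeneous for the multidegree, and use them as the variables of $f'$. The Jacobian ideal of $f'$ is then homogeneous for the multidegree. We call the model \emph{equivariant} if every monomial of $f'$ has trivial group degree, that is, if the characters of $G$ act by symmetries of $f'$.

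\section{Rigid singularities}

\subsection{Invertible polynomials}
A polynomial is \emph{invertible} if it is a sum, in disjoint sets of variables, of \emph{atoms}
\begin{align*}
&x_1^{a_1}x_2+\dots+x_{r-1}^{a_{r-1}}x_r+x_r^{a_r}&&\text{(chain, $r\geq1$)},\\
&x_1^{a_1}x_2+\dots+x_{r-1}^{a_{r-1}}x_r+x_r^{a_r}x_1&&\text{(loop, $r\geq2$)},
\end{align*}
with all $a_i\geq2$; see \cite{KS}. Non--zero coefficients in front of the monomials can be removed by rescaling the variables. The weights lie in $(0,\frac12]$, and only the last variable of a chain with $a_r=2$ has weight $\frac12$.

The group of all diagonal symmetries of an invertible $F$ is denoted by $G_F$. It is the product of the groups of the atoms. The group of an atom is cyclic and acts faithfully on $x_1$. Its order is
\begin{equation}\label{order}
a_1\cdots a_r\quad\text{for a chain},\qquad a_1\cdots a_r-(-1)^r\quad\text{for a loop}.
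\end{equation}

\subsection{The choice of monomials}
For the rest of this section fix a singularity $f$ and a group $G$ as above. Grade $S=\C[x_1,\dots,x_m]$ by characters of $G$ and by degree simultaneously, and write this grading additively. Let $\vec x_i$ and $\vec c$ be the gradings of $x_i$ and of $f$, and put $V=S_{\vec c}$. The graded automorphisms of $S$ form an algebraic group $\cG$ with Lie algebra
$$
\fg=\Big\{\sum\xi_i\partial_i:\ \xi_i\in S_{\vec x_i}\Big\}.
$$
The part of degree one of $M_f^G$ is $V/\fg f$.

Assigning to each variable a monomial $x_i^{a}x_l$ is the classical device of \cite{AGV,KS}. We need a particular choice. Put $x_0=1$ and $q_0=0$.

\begin{lm}\label{choice}
There are a map $\kappa:\{1,\dots,m\}\to\{0,\dots,m\}$ with $\kappa(i)\neq i$ and integers $a_i\geq2$ such that $x_i^{a_i}x_{\kappa(i)}\in V$ and
\begin{itemize}
\item[(a)] $\kappa(i)=0$ whenever $\vec c$ is a multiple of $\vec x_i$;
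\item[(b)] if $i\neq l$, $\vec x_i=\vec x_l$ and $\kappa(i)\neq0$, then $\kappa(i)\neq\kappa(l)$.
\end{itemize}
\end{lm}

\begin{proof}
Let $I$ be the set of all indices with a given value $\vec x$ of $\vec x_i$. If $\vec c$ is a multiple of $\vec x$, put $\kappa=0$ on $I$. Otherwise $f$ vanishes on the coordinate subspace $\C^I$, and so do the $\partial_if$ with $i\in I$. The only common zero of the partial derivatives is the origin. So there are at least $|I|$ indices $l\notin I$ such that $\partial_lf$ is not identically zero on $\C^I$. For such an $l$ we have $\vec c=a\vec x+\vec x_l$, and $a\geq2$ because the weights are less than $\frac12$. Let $\kappa$ be an injection of $I$ into the set of these indices.
\end{proof}

\subsection{The stabilizer}
Put $f_\kappa=\sum_i x_i^{a_i}x_{\kappa(i)}$. In general this polynomial does not have an isolated critical point.

\begin{prop}\label{stab}
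The map $\fg\to V$, $\xi\mapsto\xi f_\kappa$, is injective.
\end{prop}

\begin{proof}
Put $u_i=x_i^{a_i-1}x_{\kappa(i)}$ and $v_i=x_i^{a_i}$. Suppose that
\begin{equation}\label{syz}
\xi f_\kappa=\sum_i a_i\xi_iu_i+\sum_{\kappa(i)\neq0}\xi_{\kappa(i)}v_i=0 .
\end{equation}
Then each monomial of one summand must occur in another summand. All $u_i$ and $v_i$ have degree greater than $\frac12$. Therefore
\begin{itemize}
\item[($*$)] if two of them divide the same monomial of degree one, they have a variable in common.
\end{itemize}
We also note that
\begin{equation}\label{quarter}
\deg x_i^{a_i-1}\geq\tfrac12(1-q_{\kappa(i)})>\tfrac14,
\end{equation}
with equality in the first place only for $a_i=2$. Call a pair $(l,\mu)$ a \emph{root} if $\mu$ is a monomial of $\xi_l$ other than $x_l$. Then $\deg\mu=q_l<\frac12$ and $x_l\nmid\mu$.

\emph{Step 1. If $(l,\mu)$ is a root and $\kappa(i)=l$, then $x_i^{a_i-1}\nmid\mu$.}
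The monomial $\mu v_i$ occurs in (\ref{syz}). It is not divisible by $v_h$ for $h\neq i$, by ($*$). It is not divisible by $u_i$, since it does not contain $x_l$. So it is divisible by $u_h$ for some $h\neq i$, and then $x_h^{a_h-1}\mid\mu$. If $x_i^{a_i-1}$ also divided $\mu$, then (\ref{quarter}) would give $\deg\mu>\frac12$.

\emph{Step 2. There are no roots.}
Otherwise choose a root $(l,\mu)$ with $q_l$ maximal, and consider the monomial $\mu u_l$.

Suppose first that $\mu u_l=\mu'v_i$, where $\kappa(i)\neq0$ and $\mu'$ is a monomial of $\xi_{\kappa(i)}$. As $x_l\nmid\mu$ we have $i\neq l$, so $i=\kappa(l)$ by ($*$). Hence $\mu=x_i^{a_i-1}\nu$ and $\mu'=x_l^{a_l-1}\nu$ for some monomial $\nu$. Either $\mu'=x_{\kappa(i)}$, or $(\kappa(i),\mu')$ is a root and $\deg\mu'\leq q_l$. In both cases $a_l=2$ and $\nu=1$. Then $\vec c=2\vec x_l+\vec x_i=(2a_i-1)\vec x_i$, contrary to (a).

So $\mu u_l=\mu'u_i$, where $i\neq l$ and $\mu'$ is a monomial of $\xi_i$. By ($*$) there are four cases.

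If $\kappa(i)=\kappa(l)=h\neq0$, then $x_i^{a_i-1}x_l^{a_l-1}x_h$ divides $\mu u_l$. By (\ref{quarter}) this forces $a_i=a_l=2$ and $\mu=x_i$. Thus $\vec x_i=\vec x_l$, contrary to (b).

If $\kappa(i)=l$ and $\kappa(l)\neq i$, then $x_i^{a_i-1}\mid\mu$, contrary to Step 1.

If $\kappa(l)=i$ and $\kappa(i)\neq l$, then $x_l^{a_l-1}\mid\mu'$. So $(i,\mu')$ is a root which contradicts Step 1.

Finally let $\kappa(i)=l$ and $\kappa(l)=i$. Then
$$
(a_i-1)\vec x_i=(a_l-1)\vec x_l=\vec c-\vec x_i-\vec x_l .
$$
If $a_l=2$, then $\vec c$ is a multiple of $\vec x_i$, contrary to (a). The case $a_i=2$ is symmetric. So $a_i,a_l\geq3$, which gives $q_i+q_l\leq\frac12$, with equality only for $a_i=a_l=3$. The monomial $x_i^{a_i-1}x_l^{a_l-1}$ divides $\mu u_l$ and has degree $2(1-q_i-q_l)\geq1$. Hence $a_i=a_l=3$ and $\mu=x_i$. Then $\vec c=4\vec x_i$, again contrary to (a).

\emph{Step 3.}
By Step 2, $\xi=\sum t_ix_i\partial_i$ with constants $t_i$. Equation (\ref{syz}) says that $a_it_i+t_{\kappa(i)}=0$ for all $i$, where $t_0=0$. Taking $|t_i|$ maximal we find $\xi=0$.
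\end{proof}

\subsection{The rigidity theorem}

\begin{thm}\label{rigid}
If $M_f^G$ has no non--zero element of degree one, then $f$ is equivalent to an invertible polynomial. In particular this holds if $\cC=\C$.
\end{thm}

\begin{proof}
The hypothesis says that $\fg f=V$. So the $\cG$--orbit of $f$ is open in $V$, and $\dim\fg\geq\dim V$. By Proposition \ref{stab} we get $\fg f_\kappa=V$, so the orbit of $f_\kappa$ is open too. Two open orbits in $V$ meet. Hence $f$ is equivalent to $f_\kappa$, and $f_\kappa$ has an isolated critical point.

Suppose that $\kappa(i)=\kappa(l)=h\neq0$ with $i\neq l$. On the $(x_i,x_l)$--plane all partial derivatives of $f_\kappa$ vanish except $\partial_hf_\kappa=v_i+v_l$. This gives a curve of critical points, which is impossible. So $\kappa$ takes each non--zero value at most once, and $f_\kappa$ is a sum of chains and loops.
\end{proof}

\section{Invertible polynomials with a trivial $(c,c)$ ring}

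In this section $F=\sum_ix^{E_i}$ is invertible, with exponent vectors $E_i=(E_{i1},\dots,E_{in})$ and with at most one variable of weight $\frac12$. The group $G$ satisfies $J\in G\subset G_F$.

\subsection{The transpose}
The \emph{transpose} of $F$ is $W=F^T=\sum_j\prod_iy_i^{E_{ij}}$. It is invertible, with atoms
$$
y_1^{a_1}+y_1y_2^{a_2}+\dots+y_{r-1}y_r^{a_r},\qquad
y_ry_1^{a_1}+y_1y_2^{a_2}+\dots+y_{r-1}y_r^{a_r}.
$$
We denote its weights by $p_i$ and its grading operator by $J_W$. Then $\sum p_i=\sum q_i$, both being the sum of the entries of $E^{-1}$.

The groups $G_F$ and $G_W$ are character groups of each other. The element $\mathrm{diag}(e^{2\pi i\theta_i})$ of $G_W$ is the character by which $G_F$ acts on $x^{\sum\theta_iE_i}$, and symmetrically. In particular $J_W$ is the determinant on $G_F$, and $J$ is the determinant on $G_W$. Let $K\subset G_W$ be the annihilator of $G$. Then $K\subset SL_n(\C)$. We have $K=1$ if and only if $G=G_F$, and $K=G_W\cap SL_n(\C)$ if $G=\Gamma$.

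We use the following theorem of Krawitz \cite{Kra}; see also \cite{Kre,Bo}, and \cite[Theorem 21]{CK} for this formulation.

\begin{thm}[\cite{Kra}]\label{bhk}
Let $g\in G_F$ and $k\in G_W$. The part of $\Omega_{F_g}$ on which $G_F$ acts by the character $k$ is isomorphic to the part of $\Omega_{W_k}$ on which $G_W$ acts by the character $g$. Corresponding homogeneous forms $\omega$ and $\eta$ satisfy
$$
|\omega|+\age(g)=|\eta|+\age(k),\qquad n_g-|\omega|+\age(g)=|\eta|+\age(k^{-1}).
$$
\end{thm}

Summing over $g\in G$ and over $k\in K$, respectively $k\in J_WK$, we obtain
\begin{equation}\label{sectors}
\cA=\bigoplus_{k\in K}\cA_k\quad\text{with}\quad\cA_k\simeq\Omega_{W_k}^K,
\qquad\qquad
\cC\simeq\bigoplus_{k\in K}\Omega_{W_{J_Wk}}^K .
\end{equation}
Define the multidegree of a monomial in the $y_i$ to be the pair of its $G_W$--character and its degree. By (\ref{bideg}), the map which divides a form by $dy_1\wedge\dots\wedge dy_n$ gives an isomorphism $\cA_1\simeq M_W^K$ which preserves multidegrees, and $\alpha=\alpha'$ on $\cA_1$. For any $k$, all elements of $\cA_k$ have degree at least
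\begin{equation}
\delta(k)=\sum_{k\text{ moves }y_i}\big(\tfrac12-p_i\big).
\end{equation}
All terms of this sum are non--negative.

\subsection{The monomials of degree one}

\begin{lm}\label{degone}
A $G_F$--invariant monomial of degree one which does not occur in $F$ is a power of a single variable, and this variable does not belong to a loop of length $r\geq3$. The same holds for $W$ and $G_W$.
\end{lm}

\begin{proof}
The exponent vector of an invariant monomial is $u=\sum\lambda_iE_i$ with $\lambda_i\in\Z$. Its degree in the variables of one atom is the sum of the $\lambda_i$ of that atom. So only one atom is involved, and there $\sum\lambda_i=1$. We have $u_i=a_i\lambda_i+\lambda_{i-1}\geq0$, where $\lambda_0$ means $0$ for a chain and $\lambda_r$ for a loop.

If all $\lambda_i\geq0$, the monomial occurs in $F$. If $\lambda_i<0$, then $\lambda_{i-1}\geq a_i|\lambda_i|\geq2|\lambda_i|$. As the sum is $1$, this forces $\lambda_i=-1$, $a_i=2$, $\lambda_{i-1}=2$, and all other $\lambda_l$ vanish. Now $u_{i+1}\geq0$ shows that $x_i$ is the last variable of a chain or lies in a loop of length two. In both cases the monomial is a power of $x_{i-1}$. The proof applies to any invertible polynomial, hence also to $W$.
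\end{proof}

\subsection{The dual group}
The \emph{base} of an atom of $W$ consists of $y_1$ for a chain, and of all variables for a loop. If an element of $G_W$ fixes $y_i$, it fixes $y_{i-1}$. So if it fixes some variable of an atom, it fixes the base. The variables it moves form a union of loops and of final segments $y_t,\dots,y_r$ of chains.

\begin{lm}\label{bases}
Let $\cC=\C$. Then $J_Wk$ fixes the base of some atom for every $k\neq1$ in $K$. If $k$ has prime order $\ell$, there are $\ell-1$ distinct atoms, indexed by $t=1,\dots,\ell-1$, such that $k^t=J_W^{-1}$ on the $t$--th base. On these bases $J_W$ has order $\ell$, and $k$ moves all variables of these atoms.
\end{lm}

\begin{proof}
If $J_Wk$ fixes no variable, it contributes a summand $\C$ to $\cC$ in (\ref{sectors}). This happens for $k=1$, hence for no other $k$. Apply this to the powers $k^t$. Since $J_W$ moves every variable, $k$ has order $\ell$ on the $t$--th base. So different values of $t$ give different atoms, and the remaining claims follow.
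\end{proof}

For $\ell=2$ the atom in the lemma is a chain with $a_1=2$, because the weights in a loop are less than $\frac12$.

\subsection{The twisted sectors of small degree}
Call $F$ \emph{minimal} if $|G_F|$ is smallest among the invertible polynomials equivalent to $F$. The three coordinate changes in the next proof are the familiar coincidences between presentations of singularities of type $A$ and $D$.

\begin{lm}\label{nolow}
If $\cC=\C$ and $F$ is minimal, then $\delta(k)\geq\frac12$ for all $k\neq1$ in $K$.
\end{lm}

\begin{proof}
Suppose that $\delta(k)<\frac12$. Passing to a power does not increase $\delta$, so we may assume that $k$ has prime order $\ell$. We first show that $k$ is of one of the following types, where $k$ fixes all variables not mentioned.
\begin{itemize}
\item[(i)] $k$ acts by $(\zeta,\zeta^{-1})$, with $\zeta$ of order $3$, on two atoms $y^3$ and $y'^3$.
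\item[(ii)] $k$ acts by $-1$ on an atom $y_1^2+y_1y_2^a$, with $a$ odd.
\item[(iii)] $k$ acts by $-1$ on an atom $y^2$ and on the last variable of another chain.
\end{itemize}

Let $\ell$ be odd. In a loop we have $2p_i+p_{i-1}\leq1$, so a moved loop contributes at least $\frac r6\geq\frac13$ to $\delta(k)$. The first moved variable of a chain has an exponent divisible by $\ell$, so it contributes at least $\frac16$. By Lemma \ref{bases} it follows that $\ell=3$ and that $k$ moves exactly two atoms. These are chains with $a_1=3$, all of whose variables are moved. A second variable in either chain would have weight at most $\frac13$ and contribute another $\frac16$. Since $\det k=1$, we are in case (i).

Let $\ell=2$. A moved loop has odd exponents, so $3p_i+p_{i-1}\leq1$, and it would contribute at least $\frac r4\geq\frac12$. So only chains are moved. In a moved segment $y_t,\dots,y_r$ the exponent $a_t$ is even and the later ones are odd. Thus $p_t\leq\frac12$, and $p_{i}\leq\frac13(1-p_{i-1})$ for $i>t$. This gives
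$$
p_t+p_{t+1}\leq\tfrac23,\qquad p_t+p_{t+1}+p_{t+2}\leq\tfrac59+\tfrac79\,p_t<1,
$$
whenever these variables exist. So a segment of length three or more contributes more than $\frac12$. A segment of length two contributes at least $\frac13$, and one of length one contributes at least $\frac14$ unless $a_r=2$. At most one chain has $a_r=2$, and in it only $y_r$ can be moved. Apart from this variable, $k$ therefore moves at most two variables, both in the same chain. Since $\det k=1$, it moves exactly two variables in all. By Lemma \ref{bases} they include all variables of a chain with $a_1=2$. This gives (ii) or (iii).

In each case the character $k$ is trivial on $G$, and this allows us to decrease $|G_F|$.

In case (i) the variables $x,x'$ of $x^3+x'^3$ have the same $G$--character. A linear substitution turns this polynomial into the loop $x^2x'+x'^2x$, whose group has order $3$ instead of $9$.

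In case (ii) the monomial $x_1x_2^{(a+1)/2}$ is $G$--invariant. So $x_1$ and $x_2^{(a-1)/2}$ have the same character and weight. The substitution $x_1\mapsto x_1+\sqrt{-1}\,x_2^{(a-1)/2}$ turns $x_1^2x_2+x_2^a$ into the loop with monomials $x_1^2x_2$ and $x_2^{(a+1)/2}x_1$. Its group has order $a$ instead of $2a$.

In case (iii) the polynomial $F$ contains an atom $w^2$ and another chain ending in $x_r^{2b}$, with $b\geq2$, and $wx_r^b$ is $G$--invariant. The substitution $w\mapsto w+\sqrt{-1}\,x_r^b$ merges the two into the chain with exponents $(a_1,\dots,a_{r-1},b,2)$. This halves the order of the group.

Each case contradicts minimality.
\end{proof}

\subsection{The case of the grading operator}

\begin{lm}\label{three}
Let $G=\Gamma$ and $\cC=\C$, and suppose that $|K|$ is not a power of $2$. Then $W$ has two atoms, each a chain with $a_1=3$ or the loop $y_2y_1^2+y_1y_2^2$, with the following property. If $y$ and $y'$ are variables in their respective bases, then $yy'$ is $K$--invariant, while $y$ and $y'$ are not.
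\end{lm}

\begin{proof}
Here $K=G_W\cap SL_n(\C)$. Let $\ell$ be an odd prime dividing $|K|$. Let $G_s$ be the cyclic group of the atom $s$. By Lemma \ref{bases}, at least two of the $G_s$ have order divisible by $\ell$.

For any two such atoms $s,t$, the subgroup $(\Z/\ell\Z)^2$ of $G_s\times G_t$ contains a non--trivial element of determinant one. Apply Lemma \ref{bases} to it. We find that $\ell=3$, that $J_W$ has order $3$ on both bases, and that $h_sh_t^{-1}\in K$, where $h_s\in G_s$ is an element of order $3$ which agrees with $J_W$ on the base of $s$. This determines $h_s$, and $\det h_s=\det h_t$. If there were three such atoms $s,t,u$, then $k=h_sh_th_u$ would lie in $K$, and $J_Wk$ would fix no base. So there are exactly two.

If $s$ is a chain, then $a_1=3$. If $s$ is a loop, then all its weights are $\frac13$ and all its exponents are $2$. In this case $|G_s|$ is odd, and $\det^3=1$ on $G_s$, because the product of the monomials is $(y_1\cdots y_r)^3$. By Lemma \ref{bases} no element of $K$ of odd prime order lies in a single $G_s$. So $\det$ is injective on $G_s$, whence $|G_s|=3$ and $r=2$.

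In both cases $G_s$ acts on the base through the cube roots of unity, and $h_s$ acts non--trivially there. As $G_s$ is cyclic, $h_s$ generates its Sylow $3$--subgroup. The same holds for $t$. Since $h_s\notin K$, the Sylow $3$--subgroup of $K$ is generated by $h_sh_t^{-1}$. This element fixes $yy'$ and moves $y$ and $y'$. Elements of order prime to $3$ fix both variables.
\end{proof}

\section{The mirror theorem and its converse}

We now return to an arbitrary singularity $f$, with $F=f$ or $F=f+w^2$ according to the sign $\sigma$. The main result is the following.

\begin{thm}\label{selfdual}
Let $f$ be a singularity, $G=\Gamma$ and $\sigma\in\Hom(\Gamma,\Z/2\Z)$. The following are equivalent.
\begin{enumerate}
\item $\cA\simeq M_f^{(a,c)}$ as bi--graded vector spaces.
\item $f$ is mirror self--dual: $(f,\Gamma,\sigma)$ is a model for the mirror of $f$.
\item $F$ is equivalent to an invertible polynomial which equals its transpose up to the order of the variables, and whose group of diagonal symmetries is $\Gamma$.
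\item $F$ is equivalent to a sum of chains with $a_i=a_{r+1-i}$ and of loops whose cyclic sequence of exponents equals its reverse, such that the orders (\ref{order}) of the atoms are pairwise coprime, and in each atom the denominator of the weight of $x_1$ is the order of the atom.
\end{enumerate}
\end{thm}

Table \ref{atoms} lists the atoms in at most three variables which can occur in (4). The Pham singularities of \cite{Ka2}, among them $E_6$ and $E_8$, are the sums of atoms from the first row. When an atom contains a square, the corresponding singularity is taken with $\sigma\neq0$.

\begin{table}[ht]
$$
\begin{array}{c|c|c|c}
\text{atom}&\text{order}&\text{condition}&\text{examples}\\
\hline
x^a&a&a\geq3&A_{a-1}\\
x^ay+y^a&a^2&\text{none}&E_7\ (a=3)\\
x^ay+y^bx&ab-1&\gcd(a-1,b-1)=1&D_{2a}\ (b=2)\\
x^ay+y^bz+z^a&a^2b&\gcd(a-1,b)=1&D_{2b+1}\ (a=2)\\
x^ay+y^az+z^bx&a^2b+1&\gcd(a^2-a+1,a-b)=1&S_{12}\ (a=2,\,b=3)
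\end{array}
$$
\caption{The self--dual atoms in at most three variables.}\label{atoms}
\end{table}

Theorem \ref{selfdual} will be deduced from the next two theorems. Part (1) of the first is a consequence of Krawitz's theorem, and part (2) is its converse.

\begin{thm}\label{converse}
Let $(f,G,\sigma)$ be as in Section 1.
\begin{enumerate}
\item Suppose that $F$ is equivalent to an invertible polynomial $F_1$ with $G=G_{F_1}$. Then $(f,G,\sigma)$ is an equivariant model for the mirror of the singularity obtained from $F_1^T$ by splitting off squares.
\item Suppose that $(f,G,\sigma)$ is a model for the mirror of some singularity $f'$, and that $G=\Gamma$ or the model is equivariant. Then $F$ is equivalent to an invertible polynomial $F_1$ with $G=G_{F_1}$. The weights of $f'$ are the weights of $F_1^T$ which are less than $\frac12$.
\end{enumerate}
\end{thm}

\begin{thm}\label{pairs}
Let $f$ and $f'$ be singularities, each taken with the group generated by its grading operator and with some sign. Suppose that $\cA\simeq M_{f'}^{(a,c)}$ and $\cA'\simeq M_f^{(a,c)}$ as bi--graded vector spaces. Then $F$ is equivalent to an invertible polynomial $F_1$ with $G_{F_1}=\Gamma$, and $f'$ is equivalent to $F_1^T$ up to squares.
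\end{thm}

\subsection{The maximal group}
We prove Theorem \ref{converse}(1). We may assume $F=F_1$. Then $K=1$, and (\ref{sectors}) gives $\cC=\C$ and $\cA\simeq M_W^{(a,c)}$. The group degree is the $G_W$--character, so the product of $M_W$ respects it. A variable of $W$ of weight $\frac12$ either forms an atom $y^2$, or it is split off by
$$
y_1^2+y_1y_2^a=\big(y_1+\tfrac12y_2^a\big)^2-\tfrac14y_2^{2a}.
$$
This commutes with $G_W$, so the model is equivariant.

\begin{rk}
By \cite{Kra,HPSV}, the ring $M_W$ obtained here is isomorphic to $\cA$ with the product of the matrix factorization version of the theory of \cite{FJR}. We do not use this.
\end{rk}

\subsection{The generators of a mirror}
We turn to Theorem \ref{converse}(2). As $\cC=\C$, Theorem \ref{rigid} allows us to assume that $F$ is invertible, and we choose it minimal. We have to show that $K=1$. Then $\cA\simeq M_W^{(a,c)}$, and the claim about the weights follows from \S\ref{sing}.

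Let $z_j$ be the variables of $f'$, chosen homogeneous for the multidegree. By Lemma \ref{nolow}, the part of $\cA$ of degree less than $\frac12$ lies in $\cA_1\simeq M_W^K$. The partial derivatives of $W$ and of $f'$ have degree at least $\frac12$. Hence
\begin{equation}\label{low}
\dim\C[z]_\lambda=\dim\C[y]^K_\lambda\quad\text{for every multidegree $\lambda$ of degree less than }\tfrac12 .
\end{equation}
In particular each $z_j$ has the multidegree of a non--constant $K$--invariant monomial $\mu_j$ of degree less than $\frac12$. We fix such monomials. They contain no variable of weight $\frac12$. Every multidegree which occurs in $\cA$ is that of a product of the $\mu_j$.

\subsection{The equivariant case}
Let $e_i$ be the order of the character by which $K$ acts on $y_i$, and put $B=\C[y_1^{e_1},\dots,y_n^{e_n}]\subset\C[y]^K$. We claim that $B$ and $\C[y]^K$ agree in degrees below $\frac12$.

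If not, let $\mu\notin B$ be an invariant monomial of least degree, and let $\lambda$ be its multidegree. By (\ref{low}) the polynomial rings $\C[z]$ and $B$ have the same multigraded Hilbert series below the degree of $\mu$. So their generators below this degree have the same multidegrees. Since $\dim\C[z]_\lambda>\dim B_\lambda$, some $z_j$ has multidegree $\lambda$, and we may take $\mu_j=\mu$.

By \S\ref{sing}, some monomial of $f'$ is divisible by $z_j^2$. It has degree one and trivial group degree. Replacing each $z_l$ in it by $\mu_l$, we get a $G_W$--invariant monomial of degree one which is divisible by $\mu^2$. By Lemma \ref{degone}, at most one variable occurs in such a monomial with exponent greater than one. So $\mu$ is a power of a variable and lies in $B$. This contradiction proves the claim.

The weights of $f'$ are therefore those numbers $e_ip_i$ which are less than $\frac12$. The Hessian of $W$ is $K$--invariant, so it gives a non--zero element of $\cA$. Comparing with the top degree of $M_{f'}$ we find
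$$
\sum_{e_ip_i<1/2}(1-2e_ip_i)\ \geq\ \sum_i(1-2p_i).
$$
Thus $e_i=1$ whenever $p_i<\frac12$. Then $\delta(k)=0$ for all $k\in K$, and $K=1$ by Lemma \ref{nolow}.

\subsection{The case $G=\Gamma$}
Suppose that $K\neq1$. We distinguish three cases.

\subsubsection{The order of $K$ is not a power of $2$}
Take $y$ and $y'$ as in Lemma \ref{three}. They have weight $\frac13$, and $y^3$ and $y'^3$ are $G_W$--invariant. The monomial $yy'$ is non--zero in $M_W$, since $M_W$ is the tensor product of the Milnor rings of the atoms. It has degree $\frac23$, so its multidegree is that of a product $\mu$ of at least two of the $\mu_j$.

The $G_W$--character of a monomial determines its degree in each atom modulo $1$. Hence $\mu=\nu\nu'$, where $\nu$ and $\nu'$ lie in the atoms of $y$ and $y'$ and have the multidegrees of $y$ and $y'$. The monomial $\nu y^2$ is $G_W$--invariant of degree one. By Lemma \ref{degone} and the shape of the atom, $\nu$ is a single variable. The same holds for $\nu'$. Neither is $K$--invariant. So $\mu$ is not a product of two non--constant invariant monomials, a contradiction.

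\medskip
In the remaining cases $K$ is a $2$--group. By Lemma \ref{bases} it acts faithfully on the bases of the chains with $a_1=2$. In particular it has exponent $2$.

\subsubsection{The group $K$ moves the base of a chain $y_1^2+y_1y_2^a+\cdots$}
Then $K$ acts non--trivially on $y_2$ by signs, and $a\geq3$ is odd. The monomial $y_2^2$ is $K$--invariant of degree $\frac1a$. Let $\lambda$ be its multidegree.

Let $1\leq i\leq a-1$, and let $\nu$ be a monomial in the $y_l$ of multidegree $i\lambda$. Then $\nu y_2^{2(a-i)}$ has the multidegree of $y_2^{2a}$, so it is $G_W$--invariant of degree one. By Lemma \ref{degone} it equals $y_2^{2a}$ or $y_1y_2^a$. So $\nu=y_2^{2i}$, or $\nu$ contains $y_1$.

No $\mu_j$ contains $y_1$. Therefore a monomial in the $z_j$ of multidegree $i\lambda$ involves only variables for which $\mu_j$ is an even power of $y_2$. By (\ref{low}), $\C[z]_{i'\lambda}$ is one--dimensional for $1\leq i'<\frac a2$. It follows that there is exactly one such variable, say $z$, and that it has multidegree $\lambda$. So $z^i$ is the only monomial of $\C[z]$ of multidegree $i\lambda$, for $1\leq i\leq a-1$.

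Some partial derivative of $f'$ contains a power $z^i$. Its degree is less than $1$, so $i\leq a-1$. The Jacobian ideal is homogeneous for the multidegree, so it contains $z^i$. Hence $\cA$ vanishes in multidegree $i\lambda$. On the other hand $y_2^{2i}\neq0$ in $M_W^K$, because setting all other variables to zero maps $M_W$ onto
$$
\C[y_1,y_2]/(2y_1+y_2^a,\ y_1y_2^{a-1})\simeq\C[y_2]/(y_2^{2a-1}).
$$
This is a contradiction.

\subsubsection{The group $K$ moves no such base}
There is at most one atom of the form $y^2$. So there is one, and $K=\{1,k\}$ acts faithfully on it. Since $k$ acts trivially on $\Fix(k)$, we have $\cA_k\simeq\Omega_{W_k}\neq0$.

Let $\tau\in G_W$ be the reflection $y\mapsto-y$. It acts trivially on $\Omega_{W_k}$ and has determinant $-1$. By Theorem \ref{bhk}, the group degrees $gJ^{-1}$ occurring in $\cA_k$, viewed as characters of $G_W$, take the value $-1$ on $\tau$. But $\tau$ fixes every $\mu_j$, so every group degree occurring in $\cA$ takes the value $1$ on $\tau$. This contradiction completes the proof of Theorem \ref{converse}.

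\subsection{Dual pairs}
We prove Theorem \ref{pairs}. Let $d$ and $d'$ be the orders of $\Gamma$ and $\Gamma'$. A $J$--invariant form has integral degree $|\omega|$. So by (\ref{bideg}), every element of $\Omega_{F_g}^\Gamma$ satisfies
\begin{equation}\label{detdeg}
e^{2\pi i\alpha}=\det(gJ^{-1}).
\end{equation}
The weights of $f'$ occur among these numbers $\alpha$. Hence $d'$ divides the order of $\det J$, which divides $d$. By symmetry $d=d'$, and $\det$ is injective on both $\Gamma$ and $\Gamma'$.

By (\ref{detdeg}) the degree now determines the group degree, in $\cA$ and in $\cA'$. So the product of $M_{f'}$ respects the group degree. Moreover the part of $\cA'$ of integral degree is the summand for $g=J'$, which is one--dimensional. As $\cA'\simeq M_f^{(a,c)}$, this gives $M_f^\Gamma=\C$. An element $g$ acts trivially on $\Omega_{F_g}$, so it contributes to $\cC$ only if $\det g=1$, that is, only if $g=1$. Thus $\cC=\C$.

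So $(f,\Gamma,\sigma)$ is a model for the mirror of $f'$, and Theorem \ref{converse}(2) provides $F_1$. Let $f''$ be obtained from $F_1^T$ by splitting off squares. Then $f'$ and $f''$ have the same weights, hence the same Poincar\'e polynomial. By symmetry $M_{f'}^{\Gamma'}=\C$. So both have open orbits, as in the proof of Theorem \ref{rigid}, and they are equivalent.

\subsection{Self--duality}
We prove Theorem \ref{selfdual}. The implication (2)$\Rightarrow$(1) is trivial, and (3)$\Rightarrow$(2) follows from Theorem \ref{converse}(1).

The group of an atom acts faithfully on $x_1$. So the two arithmetic conditions in (4) say exactly that $J$ generates $G_F$. Transposition reverses the sequence of exponents of each atom. This proves (4)$\Rightarrow$(3).

Assume (1). By Theorem \ref{pairs} with $f'=f$, we may assume that $F$ is invertible with $G_F=\Gamma$, and that $F$ and $F^T$ have the same weights below $\frac12$. The arithmetic conditions of (4) then hold. Let $F_s$ be an atom, of order $d_s$. The denominators of the weights of $F_s$ and of $F_s^T$ divide $d_s$, and the $d_s$ are pairwise coprime. So $F_s$ and $F_s^T$ have the same weights below $\frac12$. They have the same number of variables, so they have the same weights. In particular the group of $F_s^T$ is also generated by its grading operator.

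Let $F_s$ be a chain. Its group acts on $x_i$ through a cyclic group of order $a_i\cdots a_r$, so this number is the denominator of $q_i$. In the same way the denominator of $p_i$ is $a_1\cdots a_i$. Comparing the two sets of denominators gives $a_i=a_{r+1-i}$.

Let $F_s$ be a loop. For $r=2$ there is nothing to prove. For $r\geq3$, identify the variables of $F_s^T$ with those of $F_s$ so that the weights agree. The monomials of $F_s^T$ have degree one, so they are invariant under the group of $F_s$, which is generated by $J$. By Lemma \ref{degone} they are the monomials of $F_s$. So the cyclic sequence of exponents equals its reverse. This proves (4) and completes the proof.

\subsection{A trivial $(c,c)$ ring without a mirror}
Read literally, \cite[Conjecture 4.1]{Ka2} asserts that $\cC=\C$ implies self--duality. This already fails by Krawitz's theorem. For $Z_{11}=x^3y+y^5$ we have $G_F=\Gamma$, and $\cA$ is the Milnor ring of $E_{13}=y_1^3+y_1y_2^5$. One might still hope that $\cC=\C$ makes $\cA$ the Milnor ring of \emph{some} singularity. This is false as well.

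\begin{prop}\label{counter}
Let $f=x_1^2x_2+x_2^3x_3+x_3^3x_4+x_4^3$, $G=\Gamma$ and $\sigma=0$. Then $\cC=\C$, but $\cA$ is not isomorphic to $M_{f'}^{(a,c)}$ for any singularity $f'$, even as a bi--graded vector space.
\end{prop}

\begin{proof}
The weights are $\frac1{27}(10,7,6,9)$, so $\Gamma$ has index $2$ in $G_f$. The transpose $W=y_1^2+y_1y_2^3+y_2y_3^3+y_3y_4^3$ has weights $\frac1{54}(27,9,15,13)$, and $K=\{\pm1\}$. The element $-J_W$ fixes only $y_1$, and $dy_1$ is not $K$--invariant. So $\cC=\C$ by (\ref{sectors}).

We have $\delta(-1)=\frac{22}{27}$. So the part of $\cA$ of positive degree less than $\frac12$ has the basis $y_2^2$, $y_2y_4$, $y_2y_3$, $y_4^2$, with degrees $\frac1{27}(9,11,12,13)$. These would have to be the weights of $f'$, and $M_{f'}$ would have top degree $\frac{18}{27}$. But $\cA$ contains the Hessian of $W$, which has degree $\frac{44}{27}$.
\end{proof}

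\section{Remarks on the hypotheses}

\subsection{The sign}
The sign $\sigma$ cannot be ignored in Theorem \ref{selfdual}. The singularity $D_{2b+1}=x^2y+y^{2b}$ is self--dual for $\sigma\neq0$, while for $\sigma=0$ its dual is $A_{4b-1}$. This agrees with the calculations in \cite[\S4]{Ka2}. For $A_{2b-1}$ with $\sigma\neq0$, the polynomial $F$ is equivalent to $x^bw+w^2$ and the dual is $D_{b+1}$. The table in \cite{Ka2} lists $B_b$ here. The difference is the invariant form $x^{b-1}dx\wedge dw$.

\subsection{Non--abelian groups}
The space $\cC$ is the Hochschild cohomology of the category of $G$--equivariant matrix factorizations of $F$; see \cite{Sh}. So Theorem \ref{rigid} shows that for abelian $G\ni J$ this cohomology can be one--dimensional only if $f$ is equivalent to an invertible polynomial.

Theorem \ref{rigid} fails for non--abelian groups. Let $f$ be the binary form of degree $12$ which vanishes at the vertices of an icosahedron, and let $G$ be generated by $J$ and the binary icosahedral group. Then $f$ spans the invariants of degree one. But an invertible binary form of degree $12$ has a projective symmetry of order $10$, $11$ or $12$, and $f$ has none.

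\subsection{Larger abelian groups}
For general $G$ the group degree cannot be omitted from Theorem \ref{converse}(2). Take $f=x_1^6+x_2^6+x_3^6$, let $G$ be its full diagonal group, and define $\sigma$ by $(-1)^{\sigma(g)}=\det(g|_{\C^3})^3$. Then $K=\{\pm1\}$, and (\ref{sectors}) gives $\cC=\C$. The even part of $M_W$ has dimensions $1,6,15,19,15,6,1$ in the degrees $0,\frac13,\dots,2$. The summand $\cA_{-1}$ adds one element of bi--degree $(-1,1)$. So, as a bi--graded space, $\cA$ is the $(a,c)$ realization of the Milnor ring of a cubic form in six variables. It is therefore not the Milnor ring of a polynomial in four variables, and the conclusion of Theorem \ref{converse}(2) fails.

We do not know whether equivariance is needed in Theorem \ref{converse}(2) when $G\neq\Gamma$. Without it, Theorem \ref{rigid} still shows that in every model $f$ is equivalent to an invertible polynomial.

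\end{document}
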